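\documentclass[onecolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bbm,slashed}
\allowdisplaybreaks[4]
\newcommand{\ff}{\bar{\mathcal{F}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sq}[1]{[\![\,#1\,]\!]}
\newcommand{\Mp}{M_{\rm pl}}
\newcommand{\Mc}{M_{\rm cr}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\boldmath The gluon form factor at five loops and beyond in QCD:
the leading-$N_f$ contributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We calculate the $N_f^{L-1}$ term of the $L$-loop Higgs-gluon form factor in massless QCD
for every $L$, exactly in the space-time dimension.
The result consists of Gamma functions and one non-planar master integral, which we evaluate
as a single sum. Expanding it at $L=5$ gives the $N_f^4$ contributions through the finite
part, one loop order beyond the known form factor.
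We also obtain the leading-$N_f$ gluon collinear anomalous dimension in closed form.
\end{abstract}

\maketitle

In this Letter, we study the gluon form factor of massless Quantum Chromodynamics (QCD) beyond
four loops. It gives the virtual corrections to Higgs boson production in gluon fusion for an
infinitely heavy top quark, and its poles in $\ep=(4-d)/2$ determine the cusp and collinear
anomalous dimensions of the gluon~\cite{Magnea,Moch}.

The three-loop form factor is known through
$\mathcal{O}(\ep^2)$~\cite{Baikov,Gehrmann1,Gehrmann2}.
At four loops, von Manteuffel and Schabinger obtained the $N_f^3$ terms~\cite{vMS}, where $N_f$
is the number of light flavors. The remaining poles followed in~\cite{vMPS,Agarwal}, and Lee
{\it et al.} completed the finite part~\cite{Lee}. We are not aware of a result for any color
structure of the five-loop gluon form factor.
For the quark form factor, the highest power of $N_f$ is known at all orders, since it comes
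from a single chain of quark bubbles (see {\it e.g.}~\cite{Gracia}).
At this level in $1/N_f$ there are also all-order results for the cusp anomalous
dimension~\cite{Gracey1,Beneke}, the beta function~\cite{Palanques,Gracey2}, and the anomalous
dimensions of gluonic twist-two operators~\cite{Bennett}.

The gluon form factor is harder than its quark counterpart even at leading $N_f$. It involves up
to three bubble chains, quark triangles, and planar and non-planar quark boxes. Already the
four-loop calculation~\cite{vMS} needed a large integration by parts (IBP) reduction.

Here we carry out the reduction analytically, for chains of arbitrary length. We first write the
leading-$N_f$ terms as a one-loop integral with non-local vertices, and then evaluate the two
master integrals that occur. Our main results are Eq.~\eqref{main}, valid for all $L$ and $d$,
and its five-loop expansion~\eqref{five}. We end with cross-checks and the anomalous dimensions.

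We normalize the bare form factor for $h(q)\to g(p_1)g(p_2)$ as in~\cite{vMS},
\begin{equation}
\ff^g_{\rm bare}=1+\sum_{L\ge1}\Big(\frac{\alpha_s^{\rm bare}}{4\pi}\Big)^{L}
\Big(\frac{4\pi\mu_\ep^2}{-q^2}\Big)^{L\ep}e^{-L\ep\gamma_E}\,\ff^g_L(\ep),
\end{equation}
with conventional dimensional regularization and $T_F=1/2$, and we abbreviate
\begin{equation}
\nu=1-\ep,\qquad n=d-2,\qquad \kappa=\frac{d-1}{d-2},\qquad
\int_k=\int\frac{d^dk}{\pi^{d/2}} .
\end{equation}
From now on the metric is Euclidean, $p_1^2=p_2^2=0$ and $q^2=1$. Both gluons carry the same unit
polarization vector $e$, which is averaged over the $n$ directions transverse to $p_1$ and $p_2$.
Juxtaposed vectors denote dyadic products, and $\bar x=1-x$ for Feynman parameters.
The quark bubble is $\Pi(k^2)\,\mathbb{P}(k)$, with $\mathbb{P}(k)=k^2\mathbbm{1}-kk$ and
\begin{equation}
\Pi(X)\equiv\Pi_X=\lambda X^{-\ep},\qquad
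\lambda=N_f\,\frac{e^{\ep\gamma_E}\,\Gamma(\ep)\Gamma^2(1-\ep)}{\kappa\,\Gamma(2-2\ep)} .
\end{equation}

The first step is to integrate out the quarks. At fixed $\alpha_sN_f$, each gluon loop of the
resulting theory costs a factor $1/N_f$~\cite{Hasenfratz}. The tree level is uncorrected because
on-shell bubbles are scaleless. The $N_f^{L-1}$ terms are therefore given by the diagrams with one
gluon loop. We compute them in a background field~\cite{Abbott}, with the gauge-fixing term
$\frac12(\nabla\!\cdot\!a)[1+\Pi(-\nabla^2)](\nabla\!\cdot\!a)$ for the quantum field $a$, where
$\nabla$ is the background covariant derivative. The gluon propagator is then $\mathbbm{1}$ times
$\mathcal{D}_X=1/[X(1+\Pi_X)]$. Ghost determinants do not depend on the Higgs field and drop out.
Diagrams with an external gluon at the Higgs vertex are scaleless.

Let the gluon momenta be $k_a=k$, $k_t=k+p_1$ and $k_b=k+q$, with squares $A$, $T$ and $B$. We set
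\begin{equation}
u=A-T,\quad v=B-T,\quad D=B-A,\quad \sigma=A+B-1,\quad K=k_\perp^2=T+uv .
\end{equation}
The Higgs vertex is $H=\frac\sigma2\mathbbm{1}-k_bk_a$. Let $V_i$ be the vertex that absorbs
gluon $i$. Let $\Mp$ and $\Mc$ be the quark bubble with both external gluons attached to one of
its lines, or with one attached to each line. These occur four times with color factor $C_F$ and
twice with color factor $C_F-C_A/2$, respectively. The Yang-Mills and gauge-fixing terms supply
the two-gluon contact vertex $\mathbbm{1}+\Pi_T\,ee$. The sum over $L$ of the leading-$N_f$ terms
of $\ff_L^g$ is thus
\begin{gather}
e^{\ep\gamma_E}\int_k\mathcal{D}_A\mathcal{D}_B
\Big\{C_A\big[(d-1)\sigma+\mathcal{R}-2\mathcal{D}_T\,\mathcal{N}\big]
+2\kappa(2C_F-C_A)\,\mathcal{C}\Big\},\label{oneloop}\\
\mathcal{N}=\tr HV_2V_1,\qquad
\mathcal{R}=2\tr H(\Mp+\Pi_T\,ee),\qquad
2\kappa\,\mathcal{C}=\tr H(2\Mp+\Mc).\nonumber
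\end{gather}
To express the numerators, we define for any function $g$
\begin{gather}
\av{g}_A=\int_0^1\!d\theta\,g(\theta A+\bar\theta T),\qquad
\av{g}=\av{g}_A+\av{g}_B,\qquad
\delta g=g(A)+g(B)-2g(T),\nonumber\\
\sq{g}=\int_0^1\!dx\,dy\,g(X),\qquad X=P^2,\qquad P=k+xp_1+yp_2 .
\end{gather}
The symbol $\simeq$ means equality after integration over $k$ with the weight $A^{-a}B^{-b}$.
In particular, it allows us to symmetrize in $p_1\leftrightarrow p_2$.

With $S(r)=1/\slashed r$ and $F=pe-ep$, a quark line that absorbs an on-shell gluon is
\begin{equation}
-S(r+p)\,\slashed e\,S(r)=\int_0^1\!dx\,\Big[e\!\cdot\!\partial\,S
+\tfrac12\big(x'\gamma_{\mu'}F^{\mu'\mu}
+\tfrac12\{\slashed p\,\slashed e,\gamma^\mu\}\big)\,\partial_\mu\frac1{r^2}\Big]_{r\to r+xp},
\qquad x'=1-2x .\label{line}
\end{equation}
This turns the quark triangle and the crossed box into derivatives of a bubble with momentum $P$.
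The triangle, for which $y=0$, becomes
\begin{equation}
\int_0^1\!dx\,\Big\{e\!\cdot\!\partial_P\big[\Pi\,\mathbb{P}(P)\big]+\kappa(d-3)\,\Pi F_1
+2\kappa\,\Pi'\big[x\,P\,(F_1P)-\bar x\,(F_1P)\,P\big]\Big\}.
\end{equation}
We add the usual background Feynman gauge vertex $2(k\!\cdot\!e+F_1)$ and the non-local
gauge-fixing vertex $\Pi_A\,ek_a+\Pi_T\,k_te+2k\!\cdot\!e\,\av{\Pi'}_A\,k_tk_a$. The sum is
\begin{equation}
V_1=2\phi_1(k\!\cdot\!e+F_1)
-\frac1\nu\Big[\av{\theta\Pi'}_A\;\hat e\,\big(\mathbb{P}(k_a)p_1\big)
-\av{\bar\theta\Pi'}_A\,\big(\mathbb{P}(k_t)p_1\big)\,\hat e\Big],\label{vertex}
\end{equation}
where $\phi_1=1+\nu\av{\Pi}_A$ and $\hat e=e-p_1\,k\!\cdot\!e/k\!\cdot\!p_1$.
The first term saturates the background Ward identity. It is therefore enough to verify
Eq.~\eqref{vertex} for $k\cdot e=0$, where it follows by partial integration in $x$.
The vertex $V_2$ is the transpose of $V_1$ with $(p_1,k_a,A)\to(-p_2,k_b,B)$.
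We introduce $\chi_1=\phi_1+A\av{\theta\Pi'}_A/n$, $\psi_1=\phi_1+T\av{\bar\theta\Pi'}_A/n$ and
$\xi_1=(\psi_1-\chi_1)/u$, together with their counterparts for $V_2$. The trace is then
\begin{align}
\mathcal{N}={}&\frac{\sigma}{2T}\big[uv\,\phi_1\phi_2-(T+K)\psi_1\psi_2\big]-(T+K)\chi_1\chi_2
+\frac K\nu\Big[\big((d-1)\sigma+1\big)\phi_1\phi_2+\chi_1\chi_2+\psi_1\psi_2\nonumber\\
&+\xi_1\psi_2+\xi_2\psi_1+2T\xi_1\xi_2
+\frac{v(\psi_1-\phi_1)\psi_2+u(\psi_2-\phi_2)\psi_1}{2T}\Big].\label{N}
\end{align}

For the crossed box we apply Eq.~\eqref{line} to both lines. With $y'=1-2y$, and with
$\mathcal{L}=(\partial_P^2-4\partial_x\partial_y)/n$ the average of $(e\cdot\partial_P)^2$,
the Dirac traces give
\begin{align}
\tr\Mc&=\kappa\,\sq{-n\mathcal{L}(X\Pi)
-\tfrac12(nx'y'+4-n)(\partial_x\partial_y+\tfrac12\mathcal{L})\Pi+(4-n)(n-1)\Pi'},\nonumber\\
q\Mc q&=\sq{-\mathcal{L}(X\Pi)+P\!\cdot\!q\,\big(P\!\cdot\!q+\tfrac\kappa2(x'+y')\big)\mathcal{L}\Pi
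+\tfrac\kappa2(1-x'y')\,\partial_x\partial_y\Pi}.
\end{align}
We integrate by parts in $x$ and $y$, using $2P\cdot q=(\partial_x+\partial_y)X=D-(x'+y')/2$ and
$x'y'=2\sigma+1-4X-2(x'\partial_x+y'\partial_y)X$. This yields
\begin{align}
\tr\Mc&\simeq2\kappa\Big\{-(d-3)\Big(\sigma+\frac{\ep^2}\nu\Big)\sq{\Pi'}+2\delta(X\Pi)-n\av\Pi
+\frac\ep\nu(\Pi_A+\Pi_B-2\ep\Pi_T)\Big\},\nonumber\\
n\,q\Mc q&\simeq2(d-1)\big\{\av\Pi-\Pi_T-(d-3)\sq\Pi\big\}+4\delta(X\Pi)-D^2\delta\Pi\nonumber\\
&\quad-\frac D\nu(\Pi_A-\Pi_B)+\frac dn(\Pi_A+\Pi_B)+4\kappa\Theta,\label{crossed}
\end{align}
where $\Theta=\ep D(\av\Pi_A-\av\Pi_B)-(2-\ep)\av{\theta\Pi}$.

Two master integrals suffice for the remaining integrations. The first is
\begin{equation}
\int_k\frac1{A^aB^bT^cu^lv^m}=
\frac{\Gamma(\omega-l)\Gamma(a+l-\omega)\,\Gamma(\omega-m)\Gamma(b+m-\omega)}
{\Gamma(a)\Gamma(b)\Gamma(\omega)\Gamma(d/2-\omega)},\qquad
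\omega=a+b+c+l+m-\frac d2 .\label{master1}
\end{equation}
The second is the member $Y=Y_{1+\ep}$ of the non-planar family
$Y_c(a,b)=\int_kA^{-a}B^{-b}\sq{X^{-c}}$. It takes the place of the two hypergeometric master
integrals of~\cite{vMS}; see~\cite{Gonsalves,GHHS} for earlier work on crossed vertex integrals.
For $w=a+b-n$ we find
\begin{gather}
Y(a,b)=\frac{G}{\ep w}\sum_{m=0}^\infty
\bigg[\frac{r(a+m)-r(1-2\ep)}{(a+m-1+2\ep)(a+m-w)}+(a\to b)\bigg],\label{master2}\\
G=\frac{\Gamma(1+w)\Gamma(a-w)\Gamma(b-w)}{\Gamma(1-\ep-w)\Gamma(a)\Gamma(b)},\qquad
r(z)=\frac{\Gamma(z)\Gamma(z-w+\ep)}{\Gamma(z+\ep)\Gamma(z-w)} .\nonumber
\end{gather}

For $l=m=0$, Eq.~\eqref{master1} is the standard on-shell triangle. It says that a monomial
$g(A,B,T)$ of degree $-\omega-d/2$ integrates to
\begin{equation}
\frac1{\Gamma(\omega)\Gamma(d/2-\omega)}\int_0^\infty\!du\,dv\,(uv)^{\omega-1}g(1+u,1+v,1).
\end{equation}
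By Mellin superposition, the same holds for homogeneous integrands that contain the averages
$\av\cdot_A$ and $\av\cdot_B$, which are our only source of inverse powers of $u$ and $v$.
Termwise integration, continued analytically in $\omega$, gives Eq.~\eqref{master1}.

To prove Eq.~\eqref{master2}, we solve a difference equation and fix its periodic ambiguity by
analyticity, a strategy familiar from~\cite{Kazakov,BGK,DRA}.
Let $E_{A,B}(a,b)=\int_kA^{-a}B^{-b}\av{X^{-c}}_{A,B}$ and $h=d/2+1-c$. Homogeneity of $X^{-c}$
in $P$ gives $k_a\cdot\partial_k\sq{X^{-c}}\simeq2(1-c)\sq{X^{-c}}-2\av{X^{-c}}_B$, and likewise
for $k_b$. We use this in three IBP identities: the one generated by $\partial_k\cdot k_a$,
Green's identity for $A^{-a}$ and $B^{-b}$, and one partial integration of
$\partial_k^2\sq{X^{-c}}$. They read
\begin{gather}
(2h-2a-b)Y_c(a,b)+b\,[Y_c(a,b+1)-Y_c(a-1,b+1)]=2E_B(a,b),\label{ibp1}\\
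a\,[(a+1-h)Y_c(a+1,b)+E_B(a+1,b)]=b\,[(b+1-h)Y_c(a,b+1)+E_A(a,b+1)],\label{ibp2}\\
c(2-h)Y_{c+1}(a,b)=a\,[(1-c)Y_c(a+1,b)-E_B(a+1,b)]+b\,[(1-c)Y_c(a,b+1)-E_A(a,b+1)].\label{ibp3}
\end{gather}
For $c=1+\ep$, Eq.~\eqref{master1} gives $E_A=G\,[r(a)-1]/[\ep w(a-1+2\ep)]$. In terms of
$\hat Y=\ep wY/G$, Eqs.~\eqref{ibp1} and~\eqref{ibp2} then imply
\begin{gather}
\hat Y(a+1,b-1)-\hat Y(a,b)=\frac{r(b-1)-r(a)}{(a-1+2\ep)(a-w)},\label{rec1}\\
(1-2\ep-w)\hat Y(a,b)+(w+\ep)\hat Y(a+1,b)
=\frac{r(a)+r(b)-2}{w}+\frac{r(a)}{a-1+2\ep}-\frac{r(b)}{a-1+\ep}.\label{rec2}
\end{gather}
We also need the Feynman parameter representation
\begin{equation}
\hat Y=\frac{\ep w\,\Gamma(1-\ep-w)}{\Gamma(1+\ep)\Gamma(a-w)\Gamma(b-w)}
\int\frac{dx\,dy\,d^3z\;\delta(1-z_1-z_2-z_3)\,z_1^{a-1}z_2^{b-1}z_3^{\ep}}
{[z_1z_2+z_3(z_1xy+z_2\bar x\bar y)]^{1+w}} .\label{feyn}
\end{equation}
Fix a small $\ep>0$. The integral converges if $a$, $b$, $a-w$ and $b-w$ have positive real
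parts, and it is bounded uniformly in their imaginary parts.

Let $C$ be $\hat Y$ minus the sum in Eq.~\eqref{master2}. The sum obeys Eq.~\eqref{rec1}, so $C$
has period one in $a$ at fixed $w$. For small $w$, Eq.~\eqref{feyn} shows that $C$ is analytic in
a full period strip and grows at most like $e^{\pi|{\rm Im}\,a|}$ times a power. Hence $C$ is
independent of $a$, and by continuation this holds for all $w$.
As ${\rm Im}\,a\to\infty$, both the sum and the right-hand side of Eq.~\eqref{rec2} vanish. So
$C(w)$ solves the homogeneous version of Eq.~\eqref{rec2}, and
$C(w)\Gamma(w+\ep)/\Gamma(w+2\ep-1)$ has period one in $w$.
Now take $a=b$ and $|{\rm Re}\,w|\le1/2$. There $C$ is analytic and polynomially bounded, and
$C(0)=0$ because $r\equiv1$ at $w=0$. The periodic function has at most a simple pole at
$w=-\ep$, so it is a rational function of $e^{2\pi iw}$ of degree at most one. It has two zeros,
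at $w=0$ and $w=-2\ep$, and therefore vanishes. This proves Eq.~\eqref{master2}.

For $a-1$ and $b-1$ of order $\ep$, we expand the summand in Hurwitz zeta functions of
$t=z+(\ep-w)/2$,
\begin{equation}
\frac{1-r(z)}{\ep w}=\zeta(2,t)+\frac{\ep^2+w^2}4\,\zeta(4,t)-\frac{\ep w}2\,\zeta(2,t)^2
+\mathcal{O}(\ep^4).
\end{equation}
After partial fractioning, the only non-trivial sums are
$\sum_{l>m\ge1}l^{-3}m^{-2}=3\zeta_3\zeta_2-\frac{11}2\zeta_5$ and
$\sum_{l>m\ge1}l^{-4}m^{-2}=\zeta_3^2-\frac43\zeta_6$. We obtain
\begin{align}
(1-2\ep-w)\frac YG={}&6\zeta_3+\frac{w+18\ep}2\,\zeta_4
+\big[5w^2-4w\ep+12\ep^2+5(a-b)^2\big]\zeta_5-2w(w+2\ep)\,\zeta_3\zeta_2\nonumber\\
&+\Big[\frac14w^3+\frac5{12}w^2\ep-\frac{79}3w\ep^2+15\ep^3+\frac54(a-b)^2(w+10\ep)\Big]\zeta_6
\nonumber\\
&+\big[(a-b)^2(w+2\ep)-4w^2\ep-11w\ep^2\big]\zeta_3^2+\mathcal{O}(\ep^4).\label{Yexp}
\end{align}

We now reduce Eq.~\eqref{oneloop} to these master integrals. At $L$ loops, with $i$ and $j$
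bubbles on the two gluons next to the Higgs vertex, we put
\begin{gather}
\alpha=a-1=i\ep,\qquad\beta=b-1=j\ep,\qquad w=L\ep,\qquad w_m=w-m,\qquad
\rho=\frac d2-w,\qquad\tau=n-w,\nonumber\\
s=\alpha+\beta,\qquad \eta=2\alpha\beta-w_1s,\qquad Z=(a-w)(b-w),\qquad
\Delta_{ij}=\frac{\Gamma(w)\Gamma(a-w)\Gamma(b-w)}{\Gamma(\rho)\Gamma(a)\Gamma(b)} .
\end{gather}
The terms $\mathcal{R}$ and $\mathcal{C}$ have $i+j=L-2$. In them, $\Pi_T$, $\Pi_A$ and $\Pi_B$
integrate to $\lambda\Delta_{ij}$, $\lambda\Delta_{i+1,j}$ and $\lambda\Delta_{i,j+1}$.

Consider first $\mathcal{N}$. The functions $\phi_1,\chi_1,\psi_1$ are linear in $A\Pi_A$.
A factor $A(1+\Pi_A)$ cancels $\mathcal{D}_A$ and leaves a scaleless integral, so we may set
$\Pi_A=-1$ in them. For $T=1$ and $f=1+\lambda$, this gives
\begin{equation}
\phi_1\to-\frac fu,\qquad
\chi_1\to-\frac fu+\frac{(1+u)(\ep u+f)}{2\nu^2u^2},\qquad
\psi_1\to-\frac fu-\frac{(\ep+\nu f)u+f}{2\nu^2u^2}.
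\end{equation}
Relative to $\Delta_{ij}$, Eq.~\eqref{master1} replaces $1/u$ by $m_1=(a-w)/w_1$ and $1/u^2$ by
$m_2=m_1(a+1-w)/w_2$. The $L$-loop part of
$\int_k\mathcal{D}_A\mathcal{D}_B\mathcal{D}_T\,\mathcal{N}$ is then the $\lambda^{L-1}$ term of
$\sum_{i,j}(-\lambda)^{i+j}\Delta_{ij}\,Q(f)/f$, where
\begin{align}
Q(f)={}&f^2\Big[\frac\eta{2w_1\rho}-\frac12-\frac{nZ}{w_1^2\rho}+\frac{\nu R^0}{2w_2}\Big]
-\frac{f(m_1\tilde t_3+\tilde m_1t_3)}{2\rho}\nonumber\\
&+\frac{t_1\tilde t_1+(\tau-1)t_3\tilde t_3}{2w}
-\frac{\tau(t_1\tilde t_1+t_2\tilde t_2-2t_3\tilde t_3)}{8\rho}.\label{Q}
\end{align}
Here a tilde denotes $a\to b$, and
\begin{align}
2\nu^2t_1&=\ep(3+4m_1)+f\big[(d-1)\nu+(d+1)m_1+4m_2\big],&
2\nu^2t_3&=\ep+f\big[(d-1)\nu+m_1\big],\nonumber\\
2\nu^2t_2&=\ep-f(d-1)\big[\nu+(2d-5)m_1\big],&
R^0&=\frac{4\kappa Z(\eta+s)}{w_1w_2\,\rho(\rho+1)} .
\end{align}

Next comes the planar box. Its quark momenta are $\ell_a=\ell$, $\ell_t=\ell+p_1$,
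$\ell_b=\ell+q$ and $\ell_0=\ell-k$, with squares $L_a,L_t,L_b,L_0$. We normalize the $\ell$
integral so that a scalar bubble equals $\Pi$. The polarization average replaces
$\slashed e\slashed\ell_t\slashed e$ by $\slashed\ell_\perp/\nu-\slashed\ell_t$, and accordingly
$\tr\Mp=-2(d-1)(I_\perp+I_t)$.

In $I_\perp$, the $k$ integration turns $\ell_0$ into $z_1\ell_a+z_2\ell_b$, where $z_1$ and $z_2$
are the Feynman parameters of $A$ and $B$. Each term cancels one quark propagator, and what
remains is an integral in $d+2$ dimensions,
\begin{equation}
I_\perp\simeq\frac Kn\Big(\frac aA\av\Pi_B+\frac bB\av\Pi_A\Big)\simeq\frac{\delta(X\Pi)}n .
\end{equation}
The numerator of $4I_t$ is $\sigma L_t+(T+vL_a+uL_b)-2L_aL_b-(2L_t+1)L_0$. We apply the triangle
rule~\cite{IBP} generated by $\partial_k\cdot\ell_0$. It evaluates the numerator $L_t$ to
$I=(1-\rho)[\Pi_A/(\beta+\ep)+\Pi_B/(\alpha+\ep)]$, on which $\sigma$ acts by lowering $a$ and
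$b$. It evaluates the numerator $T+vL_a+uL_b$ to $[I+(d-3)\,\delta\Pi]/(1-w)$. In both cases we
have omitted products of two one-loop integrals, which cancel against the $L_0$ term.
The total is $I_t\simeq-\nu\av\Pi/2$.

For $q\Mp q$ we use $\slashed q\slashed\ell_0\slashed q=2(\ell_0\cdot q)\slashed q-\slashed\ell_0$.
The first term has the numerator $2\ell_0\!\cdot\!q\,(L_b-L_a)(\ell_\perp^2/\nu-L_t/2)$, so its
$\ell$ integral contains only elementary triangles and bubbles. Altogether,
\begin{align}
\tr\Mp&\simeq2\kappa\big[\nu^2\av\Pi-\delta(X\Pi)\big],\nonumber\\
2n\,q\Mp q&\simeq2\tr\Mp+\frac2\nu\,\delta(X\Pi)+D^2\delta\Pi+(d-3)D(\Pi_A-\Pi_B)-n(\Pi_A+\Pi_B).
\label{planar}
\end{align}

Ward identities supply the remaining contractions. The totally antisymmetric part of
$\slashed k_b\slashed\ell_0\slashed k_a$ integrates to zero, so
$k_a\Mp k_b\simeq k_b\Mp k_a\simeq[T-(k\cdot e)^2]\,\Pi_T$.
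The combination $2\Mp+\Mc$ stands for the abelian light-by-light tensor. This is transverse, so
$H$ may be replaced by $\frac\sigma2\mathbbm{1}+qq$ in $\mathcal{C}$.
Finally, Eq.~\eqref{master1} gives $\Theta\simeq(d-3)\,\delta(X\Pi)/\nu-n\av\Pi+(u+v)\Pi_T$.
Eqs.~\eqref{crossed} and~\eqref{planar} now combine to
\begin{align}
\mathcal{R}\simeq{}&2\kappa\sigma\big[\nu^2\av\Pi-\delta(X\Pi)\big]+(\sigma-2T)\,\Pi_T,\nonumber\\
\mathcal{C}\simeq{}&-(d-3)\Big[\frac\sigma2\Big(\sigma+\frac{\ep^2}\nu\Big)\sq{\Pi'}+\sq\Pi\Big]
-\ep(1+\nu\sigma)\av\Pi+\frac{\nu-\ep^2}{\nu^2}\,\delta(X\Pi)
+\Big[(1+\ep)\sigma-2T+\frac\ep\nu\Big]\Pi_T .\label{RC}
\end{align}
Eq.~\eqref{master1} covers every term here except $\sq{\Pi'}$ and $\sq\Pi$. For these we define
\begin{equation}
J=(\alpha+\ep)(b-w)\Delta_{i+1,j}+(\beta+\ep)(a-w)\Delta_{i,j+1}-2Z\Delta_{ij},\qquad
U_{ij}=\frac1\tau\Big[\ep Z\,Y(a,b)+\frac J{w_1}\Big].
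\end{equation}
Eliminating the other shifted integrals from Eqs.~\eqref{ibp1}--\eqref{ibp3} gives
\begin{align}
\ep w_1(a-w)\,Y(a-1,b)&=\alpha\,U_{ij}-(\alpha+\ep)\Delta_{i+1,j},\nonumber\\
\nu w_1(\tau+1)\,Y_\ep(a,b)&=-(d-3)U_{ij}+(\alpha+\ep)\Delta_{i+1,j}
+(\beta+\ep)\Delta_{i,j+1}+J/\nu .
\end{align}
The first relation and its mirror image remove the powers of $\sigma$, and the second removes
$\sq\Pi$.

Collecting the coefficient of each $\Delta_{ij}$, we find for all $L\ge1$
\begin{align}
N_f^{L-1}\,\ff_L^g(\ep)\Big|_{N_f^{L-1}}={}&e^{\ep\gamma_E}(-\lambda)^{L-1}\bigg\{
C_A\bigg[\sum_{i+j=L-1}\!\big(R^+-2Q(1)\big)\Delta_{ij}
+\!\sum_{i+j=L-2}\!\big(R^-+Q''(0)\big)\Delta_{ij}
-2\!\sum_{i+j\le L-2}\!Q(0)\,\Delta_{ij}\bigg]\nonumber\\
&-\frac{2\kappa}{w_1}(2C_F-C_A)\bigg[\sum_{i+j=L-1}\!W^+\Delta_{ij}
+\!\sum_{i+j=L-2}\!\big(W^-\Delta_{ij}+W^0\,U_{ij}\big)\bigg]\bigg\}.\label{main}
\end{align}
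The sums run over $i,j\ge0$, the quadratic polynomial $Q$ is given in Eq.~\eqref{Q}, and
\begin{align}
R^+&=\frac{(d-1)\nu}{w_1}\Big[1-\frac\eta{w_2\rho}\Big]+R^0,\nonumber\\
R^-&=\frac{d-1}{w_1}\Big[\frac{\eta(\tau+1)}{w_2\rho}-\tau\Big]
+\frac{4\kappa Z}{w_1\rho}+\frac\ep\rho-R^0,\nonumber\\
W^+&=\frac{d-3}{\tau+1}\Big[\frac{2Z(\eta+s)}{w_2^2\rho}+\frac{\eta-\rho s}{w_2\rho}
-\frac{\eta+\nu s}{\nu^2}\Big]-\frac{\ep^2s}\nu
+\frac\eta\rho\Big[1-\frac{\ep\nu}{w_2}-\frac{\ep^3}{\nu^2}\Big],\nonumber\\
W^-&=\frac{2(d-3)Z}{\tau+1}\Big[\frac1{\nu^2}-\frac{\eta+s}{w_2^2\rho}\Big]
-\frac{2(2-3\ep)Z}{\nu^2\rho}+\tau+\frac\eta\rho\Big[1-\frac{(d-3)\nu}{w_2}\Big],\nonumber\\
W^0&=(d-3)\Big[\frac{2Z+2\tau+w}{w_2(\tau+1)}+\frac{\ep^2}\nu+\frac{d-3}{\nu(\tau+1)}\Big].
\end{align}
Setting $L=5$ and inserting Eq.~\eqref{Yexp}, we obtain
\begin{align}
\ff_5^g(\ep)\Big|_{N_f^4}={}&C_A\bigg[
-\frac{32}{2025\,\ep^6}-\frac{128}{1215\,\ep^5}
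+\frac1{\ep^4}\Big(\frac{16}{45}\zeta_2+\frac{8896}{18225}\Big)
+\frac1{\ep^3}\Big(\frac{36448}{6075}\zeta_3+\frac{64}{27}\zeta_2+\frac{832648}{54675}\Big)
\nonumber\\
&\quad+\frac1{\ep^2}\Big(\frac{18676}{3375}\zeta_2^2+\frac{278272}{3645}\zeta_3
+\frac{1312}{405}\zeta_2+\frac{30034244}{164025}\Big)\nonumber\\
&\quad+\frac1\ep\Big(\frac{18976}{135}\zeta_5-\frac{29072}{405}\zeta_3\zeta_2
+\frac{393392}{6075}\zeta_2^2+\frac{33715456}{54675}\zeta_3-\frac{105484}{1215}\zeta_2
+\frac{831022102}{492075}\Big)\nonumber\\
&\quad-\frac{9669136}{18225}\zeta_3^2+\frac{107662}{4725}\zeta_2^3+\frac{436736}{243}\zeta_5
-\frac{197248}{243}\zeta_3\zeta_2+\frac{15100192}{30375}\zeta_2^2\nonumber\\
&\quad+\frac{687785128}{164025}\zeta_3-\frac{4536562}{3645}\zeta_2
+\frac{6731505527}{492075}+\mathcal{O}(\ep)\bigg]\nonumber\\
&+C_F\bigg[\frac{64}{135\,\ep^4}
+\frac1{\ep^3}\Big(-\frac{256}{27}\zeta_3+\frac{5888}{405}\Big)
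+\frac1{\ep^2}\Big(-\frac{2944}{405}\zeta_2^2-\frac{11008}{81}\zeta_3-\frac{704}{81}\zeta_2
+\frac{259088}{1215}\Big)\nonumber\\
&\quad+\frac1\ep\Big(-\frac{18176}{81}\zeta_5+\frac{7040}{81}\zeta_3\zeta_2
-\frac{126592}{1215}\zeta_2^2-\frac{1642688}{1215}\zeta_3-\frac{42128}{243}\zeta_2
+\frac{8315248}{3645}\Big)\nonumber\\
&\quad+\frac{76544}{81}\zeta_3^2-\frac{14144}{567}\zeta_2^3-\frac{781568}{243}\zeta_5
+\frac{302720}{243}\zeta_3\zeta_2-\frac{19264712}{18225}\zeta_2^2\nonumber\\
&\quad-\frac{14701952}{1215}\zeta_3-\frac{1546448}{729}\zeta_2+\frac{8325908}{405}
+\mathcal{O}(\ep)\bigg].\label{five}
\end{align}

The calculation was done by hand and takes no input from known form factors, so these provide
independent cross-checks. For $L=1$, Eq.~\eqref{main} gives the one-loop result
of~\cite{Gehrmann1} for arbitrary $d$. For $L=3$, it reproduces the $C_AN_f^2$ and $C_FN_f^2$
terms of orders $\ep$ and $\ep^2$ in~\cite{Gehrmann2}, which tests Eq.~\eqref{Yexp} through
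weight six. For $L=4$, it reproduces every coefficient of the $N_f^3$ gluon form factor
of~\cite{vMS}.

The anomalous dimensions give a check at all orders. Following the usual large-$N_f$
procedure~\cite{Palanques,Gracia}, we write
\begin{equation}
\ff_L^g(\ep)\Big|_{N_f^{L-1}}=-\frac2{L^2\ep^2}\Big(-\frac2{3\ep}\Big)^{L-1}
\big[\Phi_0(\ep)+L\,\Phi_1(\ep)+\mathcal{O}(L^2)\big].
\end{equation}
At each order in $\ep$, the summands in Eq.~\eqref{main} are polynomials in $i$ and $j$, and the
bracket is a polynomial in $L$. To first order in $L$, only the term linear in $w$ of
$\Gamma(a-w)\Gamma(b-w)/[\Gamma(a)\Gamma(b)]$ matters, and $Y$ does not contribute.
The rational coefficients are polynomials in $\alpha$ and $\beta$, so the sums are elementary.
We find
\begin{align}
\Phi_0&=C_A\,\varphi,\qquad
\varphi=\frac{\Gamma(4-2\ep)}{6\,\Gamma(1+\ep)\Gamma(1-\ep)\Gamma^2(2-\ep)},\nonumber\\
\frac{\Phi_1}\varphi&=C_A\bigg[\frac{\ep^2(30-61\ep+34\ep^2+2\ep^3-4\ep^4)}{4(1-\ep)^2(2-\ep)}
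-\ln\big(\varphi\,\Gamma(1-\ep)\big)-\ep\,\frac{\Gamma'(1-\ep)}{\Gamma(1-\ep)}\bigg]\nonumber\\
&\quad+\Big(C_F-\frac{C_A}2\Big)\frac{\ep^2(1+\ep)(1-2\ep)(3-2\ep)}{(1-\ep)(2-\ep)} .
\end{align}
After coupling renormalization, with $t=\alpha_sN_f/(6\pi)$ and $z=t/(t-\ep)$, the poles of the
form factor are those of
$\frac3{N_f\ep}\big[\Phi_0\,{\rm Li}_2(z)-\big(\Phi_1-\ep\,\Phi_0\ln(|q^2|/\mu^2)\big)\ln(1-z)\big]$.
We read off the simple pole and include the renormalization of the Higgs-gluon coupling.
In the conventions of~\cite{vMS,Agarwal}, this gives for $L\ge2$
\begin{equation}
\Gamma_L^g\Big|_{N_f^{L-1}}=4\Big(\frac23\Big)^{L-1}[\ep^{L-1}]\,\Phi_0,\qquad
\big(\gamma_L^g-2L\beta_{L-1}\big)\Big|_{N_f^{L-1}}
=4\Big(\frac23\Big)^{L-1}[\ep^{L}]\Big(\Phi_1+\Phi_0\sum_{m=1}^L\frac1m\Big),\label{anom}
\end{equation}
where $[\ep^m]$ extracts a Taylor coefficient and $\beta_{L-1}$ is the $L$-loop coefficient of
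the beta function.

The cusp anomalous dimension in Eq.~\eqref{anom} is $C_A/C_F$ times the quark result
of~\cite{Gracey1,Beneke}. Eq.~\eqref{main} therefore satisfies Casimir scaling at every loop
order, as the Wilson line picture requires. At four loops, the collinear anomalous dimension
agrees with~\cite{vMPS,Agarwal}. At five loops we use
$\beta_4|_{N_f^4}=C_A(\frac{229}{972}-\frac{40}{81}\zeta_3)-C_F(\frac{107}{486}+\frac8{27}\zeta_3)$
from~\cite{Gracey2,Herzog} and obtain
\begin{equation}
\gamma_5^g\Big|_{N_f^4}=C_A\bigg[\frac{544}{81}\zeta_5+\frac{64}{81}\zeta_3\zeta_2
-\frac{1024}{1215}\zeta_2^2-\frac{9904}{3645}\zeta_3-\frac{32}{243}\zeta_2
-\frac{55487}{21870}\bigg]-C_F\bigg[\frac{16}{27}\zeta_3+\frac{107}{243}\bigg].
\end{equation}
Its $C_F$ part equals that of $2\beta_4$, continuing the pattern seen at lower orders.
Eq.~\eqref{anom} should also be obtainable from the twist-two results of~\cite{Bennett} combined
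with the known soft anomalous dimension. The finite part of Eq.~\eqref{five} and the full $\ep$
dependence of Eq.~\eqref{main} are not fixed by anomalous dimensions.

We close with a comment on what remains open. Eq.~\eqref{main} determines the two color
structures with the highest power of $N_f$ at each loop order, and it can serve as a benchmark
for a complete five-loop calculation. The $N_f^{L-2}$ terms correspond to two gluon loops in the
non-local theory. They contain quark boxes with more than two off-shell legs, which are beyond
the reach of Eq.~\eqref{line}.

\end{document}
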